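\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape (\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Spanning subdivisions with short paths in Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every graph on $N=\binom{t+1}{2}$ vertices with minimum degree $(\frac12+o(1))N$ contains the $1$-subdivision of $K_t$ as a spanning subgraph. More generally, for $L\subseteq\{2,3,\ldots\}$, this degree forces every spanning subdivision with $o(N)$ branch vertices and path lengths in $L$ if and only if $L$ does not contain both $2$ and an odd number.
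\end{abstract}

\section{Introduction}
By Dirac's theorem~\cite{Dirac}, minimum degree $N/2$ forces a Hamilton cycle in a graph on $N\ge3$ vertices. A long line of research asks which other spanning graphs appear at asymptotically the same degree. The answer includes bounded degree trees~\cite{KSS}, bounded degree bipartite graphs of sublinear bandwidth~\cite{BST}, and arrangeable bipartite graphs of sublinear bandwidth whose degrees grow moderately~\cite{BTW}. Here we study this question for subdivisions.

\begin{definition}
A \emph{proper subdivision} of a simple graph $H$ is obtained by replacing the edges of $H$ with internally disjoint paths of length at least $2$. These paths are its \emph{threads}, and the vertices of $H$ are its \emph{branch vertices}. In the \emph{$1$-subdivision}, every thread has length $2$.
\end{definition}

Average degree of order $t^2$ forces a subdivision of $K_t$, as proved by Bollob\'as and Thomason~\cite{BT} and by Koml\'os and Szemer\'edi~\cite{KS}. Erd\H os asked whether dense $N$-vertex graphs even contain the $1$-subdivision of a clique of order $\Omega(\sqrt N)$. They do: Alon, Krivelevich and Sudakov~\cite{AKS} obtained order $\Omega(\alpha\sqrt N)$ at edge density $\alpha$. Their subdivision occupies only a small proportion of the host graph.

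Pavez-Sign\'e~\cite{PS} proved that minimum degree $(\frac12+\eps)N$ forces a \emph{spanning} subdivision of every $n$-vertex $d$-regular graph, provided that $d\ge\log n$ and $N=Cdn$ with $C$ large in terms of $\eps$. He conjectured an extension to all graphs with at most $N/C$ edges and no isolated vertices, which Lee~\cite{Lee} proved. He also asked whether the threads can have similar lengths, and Wang and Wei~\cite{WW1} showed that they can. Prescribed lengths were studied in~\cite{WW2}, for a fixed graph $H$ and lengths at least $4$, and in~\cite{WWY} for robustly expanding digraphs. The threads in~\cite{PS,Lee,WW1,WW2} are long on average.

We first show that the threads can be as short as possible, so that the $1$-subdivision in Erd\H os's problem fills the whole graph.

\begin{theorem}\label{thm:clique}
For every $\eps>0$ and all sufficiently large $t$, every graph on $N=\binom{t+1}2$ vertices with minimum degree at least $(\frac12+\eps)N$ contains the $1$-subdivision of $K_t$ as a spanning subgraph.
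\end{theorem}

Disconnected hosts show that $\frac12$ cannot be lowered. The graph being embedded has diameter $4$, hence linear bandwidth, so the bandwidth theorems do not apply to it. Theorem~\ref{thm:clique} is a special case of our main result, which prescribes the length of every thread and makes no assumption on the degrees of the subdivided graph.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\eta>0$ such that the following holds. Let $F$ be an $N$-vertex proper subdivision of a graph with at most $\eta N$ vertices, and let $G$ be an $N$-vertex graph. Then $F\subseteq G$ in each of the following cases.
\begin{enumerate}
\item $\delta(G)\ge(\frac12+\eps)N$ and at most $\eta N$ threads have odd length.
\item $\delta(G)\ge(\frac12+\eps)N$ and at most $\eta N$ threads have length $2$.
\item $\delta(G)\ge(\frac23+\eps)N$.
\end{enumerate}
\end{theorem}

One might expect the restrictions in (i) and (ii) to be unnecessary. However, they cannot both be dropped, even for cliques.

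\begin{theorem}\label{thm:lower}
For every odd $\ell\ge3$ there is $c>0$ such that, for all large even $t$, there are a subdivision $F$ of $K_t$ with thread lengths $2$ and $\ell$, and a graph $G$ with $|G|=|F|$ and $\delta(G)\ge(\frac12+c)|G|$, such that $F\not\subseteq G$.
\end{theorem}

Together, Theorems~\ref{thm:main} and~\ref{thm:lower} give the characterisation stated in the abstract. They also remove the large constant from Pavez-Sign\'e's theorem: it suffices to have room to subdivide each edge once.

\begin{corollary}\label{cor}
Let $\eps,\eta$ be as in Theorem~\ref{thm:main}, and let $H$ satisfy $|H|\le\eta N$ and $1\le e(H)\le N-|H|$. Every $N$-vertex graph with minimum degree at least $(\frac12+\eps)N$ contains a spanning proper subdivision of $H$ whose thread lengths differ by at most $2$.
\end{corollary}

Indeed, if $N-|H|\ge2e(H)$, distribute the interior vertices as evenly as possible and apply (ii). Otherwise use lengths $2$ and $4$, with at most one thread of length $3$, and apply (i). Thus, for large $d$, every $C\ge\frac12+\frac1d$ works in Pavez-Sign\'e's theorem, and this is optimal for proper subdivisions.

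The main difficulty is placing the branch vertices. If $G$ consists of two equal cliques sharing $2\eps N$ vertices, then a random placement sends about half of the threads through the intersection, which is too small to carry them. We find a suitable distribution for the branch vertices by a fixed point argument, which is the new ingredient of the proof. It is combined with two known techniques. One is the rounding of fractional solutions by regularity, in the spirit of Haxell and R\"odl~\cite{HR}. The other is absorption~\cite{RRS}, in the vertex-switching form used in~\cite{BMPP,KM}.

\section{Proof}
\subsection{Notation}
We write $|G|$ for the order of $G$, and $N(x)$ or $N_G(x)$ for the neighbourhood of $x$. The \emph{size} of a thread is its number of interior vertices. A \emph{$j$-route} from $x$ to $y$ is a sequence $v_1\ldots v_j$ such that $xv_1\ldots v_jy$ is a walk; repetitions and $x=y$ are allowed. For a finite set $X$, let $\mathcal P(X)$ be the simplex of probability distributions on $X$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

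A pair $(A,B)$ of disjoint vertex sets with density $p$ is \emph{$\xi$-regular} if all $X\subseteq A$ and $Y\subseteq B$ with $|X|\ge\xi|A|$ and $|Y|\ge\xi|B|$ span density $p\pm\xi$.

\subsection{Probabilistic and regularity tools}
\begin{lemma}[McDiarmid~\cite{McD}]\label{lem:mcd}
Let $X$ be a function of independent random variables, and suppose that changing the $i$th variable changes $X$ by at most $c_i$. Then $\mathbb P(|X-\E X|\ge x)\le2\exp(-2x^2/\sum_i c_i^2)$ for all $x>0$.
\end{lemma}

We use the following standard consequence of the degree form of the regularity lemma (see~\cite{KSim}).

\begin{lemma}\label{lem:reg}
For all $\xi,d>0$ there is $k_0$ such that every graph $G$ with $|G|\ge k_0$ and $\delta(G)\ge\beta|G|$ has a vertex partition $V_0,V_1,\ldots,V_k$ with $k\le k_0$, $|V_0|\le\xi|G|$ and $|V_1|=\dots=|V_k|$, and with the following property. The graph $R$ on $[k]$ whose edges are the $\xi$-regular pairs of density at least $d$ satisfies $\delta(R)\ge(\beta-d-2\xi)k$.
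\end{lemma}

For functions $f,g$ on a set of size $n$, put $\langle f,g\rangle=\frac1n\sum_vf(v)g(v)$. Let $(A,B)$ be $\xi$-regular with density $p$ and $|A|=|B|=n$. If $v$ is uniform in $A$ and $g\colon B\to[-1,1]$, then
\begin{equation}\label{eq:disc}
\E\,\big|\langle\one_{N(v)}-p,g\rangle\big|\le4\xi .
\end{equation}
To see this, note that $|e(X,Y)-p|X||Y||\le\xi n^2$ for all $X\subseteq A$ and $Y\subseteq B$. By bilinearity the same holds with $[0,1]$-valued weights in place of $X$ and $Y$. Now split $g$ into its positive and negative parts, and split $A$ according to the sign of the inner product.

\subsection{Choosing the branch vertices}
We first solve a fractional version of the problem. By duality, an obstruction is an assignment of prices to the vertices, with mean zero, under which the threads must have positive total price. We begin by finding cheap walks.

\begin{lemma}\label{lem:cheap}
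Let $R$ be a graph, and let $w\in\mathcal P(V(R))$ satisfy $w(N(x))>\frac12$ for all $x$. Let $\pi\colon V(R)\to\mathbb R$ satisfy $\sum_vw(v)\pi(v)=0$. Call an ordered edge $(a,b)$ \emph{optimal} if it minimises $2\pi(a)+\pi(b)$. If $(a,b)$ and $(a',b')$ are optimal, then
\begin{enumerate}
\item $\pi(a)\le0$ and $\pi(a)+\pi(b)\le0$, and
\item either $\pi(a)+2\pi(b)\le0$, or $a$ and $a'$ have a common neighbour $u$ with $\pi(a)+\pi(u)+\pi(a')\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\min\pi=-M\le0$ and $2\pi(a)+\pi(b)=-3\theta$. Every vertex has a neighbour of price at most $M$, since otherwise the mean of $\pi$ would be positive. Applying this to a vertex of price $-M$ gives $M\le3\theta$. Comparing $(a,b)$ with $(b,a)$ gives $\pi(a)\le\pi(b)$, so
\[-M\le\pi(a)\le-\theta\le\pi(b).\]
The same holds for $(a',b')$. In particular $0\le\theta\le M$ and $\pi(a)+\pi(b)=-3\theta-\pi(a)\le M-3\theta\le0$, proving (i).

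Suppose that (ii) fails. From $\pi(a)+2\pi(b)>0$ we get $\pi(b)>\theta$ and $\pi(a)<-2\theta$. Thus $\pi(a)+\pi(a')<-3\theta\le-M$, and so every common neighbour of $a$ and $a'$ has price greater than $M$. By optimality, every neighbour of $a$ has price at least $\pi(b)>\theta$, and every neighbour of $a'$ has price at least $\pi(b')\ge-\theta$. Therefore
\[\pi\ge(M+\theta)\big(\one_{N(a)}-\tfrac12\big)+(M-\theta)\big(\one_{N(a')}-\tfrac12\big).\]
The right side has nonnegative mean. The inequality is strict on $N(a)\cap N(a')$, which has positive weight. Hence $\pi$ has positive mean, a contradiction.
\end{proof}

The three cases of Theorem~\ref{thm:main} correspond to the following parameters, where $J$ is the set of permitted thread sizes.
\begin{equation}\label{eq:cases}
\begin{array}{c|ccc}
 &\alpha&J&\kappa\\\hline
\text{(i)}&1/2&\{1,3,5,\ldots\}&0\\
\text{(ii)}&1/2&\{2,3,4,\ldots\}&1/2\\
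\text{(iii)}&2/3&\{1,2,3,\ldots\}&1/3
\end{array}
\end{equation}
In the next lemma, $\nu$ is the distribution of the branch vertices and $w_\nu$ is the load that the threads should produce.

\begin{lemma}\label{lem:fixed}
Fix a row of~\eqref{eq:cases}. Let $(m_j)_{j\in J}$ be nonnegative and finitely supported, with $\sum_jjm_j=1$. Let $R$ be a graph on $[k]$, and let $\nu\mapsto w_\nu$ be a continuous map from $\mathcal P([k])$ to itself such that $w_\nu(N(x))>\alpha$ for all $\nu$ and $x$. Then there are $\nu\in\mathcal P([k])$ and, for all $x,y,j$, a random $j$-route $P_{xyj}$ from $x$ to $y$, such that for every $i\in[k]$,
\begin{equation}\label{eq:load}
\sum_{j,x,y}m_j\,\nu(x)\nu(y)\,\E\big[\text{number of occurrences of $i$ in }P_{xyj}\big]=w_\nu(i).
\end{equation}
\end{lemma}
\begin{proof}
Any two vertices have a common neighbour, so $j$-routes always exist. For fixed $\nu$, the vectors that can occur on the left of~\eqref{eq:load} form a compact convex set $\Lambda(\nu)\subseteq\mathcal P([k])$. Given $\pi\in\mathbb R^k$, let $D_j(x,y)$ be the least total price of a $j$-route from $x$ to $y$, and put
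\[\Phi(\nu,\pi)=\min_{\lambda\in\Lambda(\nu)}(\lambda-w_\nu)\cdot\pi=\sum_{j,x,y}m_j\nu(x)\nu(y)D_j(x,y)-w_\nu\cdot\pi.\]
This function is continuous, and it is concave in $\pi$. By the separating hyperplane theorem, it suffices to find $\nu$ with $\Phi(\nu,\pi)\le0$ for all $\pi\in[-1,1]^k$.

For a vertex $x$ and an ordered edge $(a,b)$, define the score
\[s(x;a,b)=(1-\kappa)\one_{N(a)}(x)+\kappa\one_{N(b)}(x).\]
We choose $\pi\in[-1,1]^k$, a distribution $\omega$ on the ordered edges, and $\nu\in\mathcal P([k])$ such that, with the other two held fixed,
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} $\pi$ maximises $\Phi(\nu,\pi)$,
\item\label{A2} $\omega$ minimises $\E_{(a,b)\sim\omega}[2\pi(a)+\pi(b)]$, and
\item\label{A3} $\nu$ maximises $\E_{x\sim\nu}\E_{(a,b)\sim\omega}\,s(x;a,b)$.
\end{enumerate}
The three sets of optimisers are nonempty and convex, and by continuity they define a correspondence with closed graph on a compact convex set. So such a triple exists by Kakutani's fixed point theorem~\cite{Kak}.

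By~\ref{A1}, we only need to show that $\Phi(\nu,\pi)\le0$ for this one $\pi$. Adding a constant to $\pi$ changes neither $\Phi$ nor~\ref{A2}, so we may assume that $w_\nu\cdot\pi=0$. We will show that $D_j(x,y)\le0$ for all $j\in J$ and all $x,y$ in the support of $\nu$.

By~\ref{A2}, $\omega$ is supported on optimal edges. For each ordered edge, the $w_\nu$-average of the score exceeds $\alpha$. Hence~\ref{A3} gives
\begin{equation}\label{eq:majority}
\E_\omega\, s(x;a,b)>\alpha\qquad\text{and}\qquad\E_\omega\, s(y;a,b)>\alpha .
\end{equation}
So some optimal edge $(a,b)$ has $s(x;a,b)+s(y;a,b)>2\alpha$. By Lemma~\ref{lem:cheap}(i), the sequences $(ab)^r$ and $(ab)^ra$ have nonpositive price.

In case (i), both $x$ and $y$ are adjacent to $a$, and we use the routes $(ab)^ra$. In case (iii), both are adjacent to $a$ and one is adjacent to $b$, so for even $j$ we can also use $(ab)^r$ or its reverse.

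In case (ii), we may assume by symmetry that $x$ is adjacent to both $a$ and $b$, and that $y$ is adjacent to at least one of them. This settles even $j$, and also odd $j$ if $y$ is adjacent to $a$. So suppose that $y$ is adjacent to $b$ and $j=2r+3$. By~\eqref{eq:majority}, $y$ is adjacent to both ends of some optimal edge $(a',b')$. Lemma~\ref{lem:cheap} now shows that either $bab(ab)^r$, or $(ab)^raua'$ for a suitable $u$, is a $j$-route from $x$ to $y$ of nonpositive price.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $\alpha$ and $J$ from~\eqref{eq:cases}. We may assume that $\eps<1/10$. Put $d=\eps/10$ and choose
\[\eta\ll1/K\ll1/k_0\ll\xi\ll\gamma\ll\rho\ll\eps,\]
where $K$ is an even integer and $k_0$ is as in Lemma~\ref{lem:reg}. Note that $N\ge2/\eta$, and that any two vertices of $G$ have at least $2\eps N$ common neighbours.

Cut each thread of length greater than $2K$ into pieces of length $K$ and one last piece of length in $(K,2K]$, and regard the cutting points as branch vertices. Let $B$ be the resulting set of branch vertices and let $h=|B|\le2N/K$. Now every thread has size at most $2K$, at most $\eta N$ threads have size outside $J$, and $\Delta(F)\le\min\{h,\eta N\}$. Let the \emph{weight} $W(b)$ of $b\in B$ be the total size of the threads ending at $b$. Then
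\begin{equation}\label{eq:weights}
W(b)\le2K\eta N,\qquad\sum_bW(b)\le2N,\qquad\sum_bW(b)^2\le4K\eta N^2.
\end{equation}
For $B_1\subseteq B$, let $F(B_1)$ consist of $B_1$ and all threads with both ends in $B_1$. We first embed a small absorbing part of $F$, and then almost all of the rest.

\begin{claim}\label{claim:absorb}
There are a set $B_1\subseteq B$, an embedding $\varphi$ of $F(B_1)$ in $G$, and an independent set $C\subseteq V(F(B_1))\setminus B$ with the following properties.
\begin{enumerate}[label=\upshape\textbf{B\arabic*}]
\item\label{B1} The threads with an end in $B_1$ have total size at most $4\rho N$.
\item\label{B2} For all $p,q\in V(G)$ and every $y$ outside the image of $\varphi$, at least $\rho^3N$ vertices $c\in C$ satisfy $\varphi(c)\in N(p)\cap N(q)$ and $\varphi(N_F(c))\subseteq N(y)$.
\end{enumerate}
\end{claim}

\begin{claim}\label{claim:almost}
The embedding $\varphi$ extends to a subgraph of $F$ which is a union of branch vertices and whole threads, and which has at least $(1-8\gamma)N$ vertices.
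\end{claim}

These claims imply the theorem as follows. The missing branch vertices have no embedded neighbours, so we put them on arbitrary unused vertices. We then embed the missing interior vertices one at a time. Given such a vertex $z$, choose $p,q\in V(G)$ so that $\{p,q\}$ contains the images of its embedded neighbours, and let $y$ be an unused vertex of $G$. As $8\gamma<\rho^3$, there is a vertex $c$ as in~\ref{B2} which has not yet been moved. Move $c$ to $y$, and put $z$ on the old image of $c$. The neighbours of $c$ are never moved, because $C$ is independent, so this is again an embedding. Used vertices remain used, so~\ref{B2} applies at every step, and we end with a copy of $F$.

\begin{proof}[Proof of Claim~\ref{claim:absorb}]
Put each vertex of $B$ into $B_0$ independently with probability $\rho$. By~\eqref{eq:weights}, Lemma~\ref{lem:mcd} and Markov's inequality, we can fix an outcome in which $|B_0|\le h/2$, the threads with an end in $B_0$ have total size at most $3\rho N$, and the threads of $F(B_0)$ have total size between $\rho^2N/2$ and $2\rho^2N$.

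Split the threads of $F(B_0)$ into edge-disjoint \emph{segments} of length $2$ or $3$. Their number $s$ satisfies $\rho^2N/6\le s\le2\rho^2N$. Write each segment as $acb$ or $acvb$, and call $a,b$ its \emph{joints} and $c$ its \emph{centre}. The centres form an independent set. We map the segments to $G$ by a random homomorphism $\psi$, in two rounds. In the first round, map the joints independently and uniformly, and then map each vertex $v$ to a uniform neighbour of the corresponding $\psi(b)$. In the second round, map each centre to a uniform common neighbour of the images of its two neighbours.

For $y,u\in V(G)$, let $X_{yu}$ count the centres $c$ with $\psi(N_F(c))\subseteq N(y)\cap N(u)$. The two neighbours of a centre have independent images. One is uniform, and the other takes each value with probability at least $1/(2N)$. Thus $\E X_{yu}\ge2\eps^2s$. We may generate each $\psi(v)$ from $\psi(b)$ and its own independent random variable. Each joint lies in at most $h$ segments, so Lemma~\ref{lem:mcd} applies with $\sum c_i^2\le3hs$ and gives
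\[\mathbb P(X_{yu}<\eps^2s)\le2\exp(-\rho^3N/h).\]
Call $y$ \emph{bad} if $X_{yu}<\eps^2s$ for more than $\eps N$ vertices $u$. Since $N/h\ge K/2$, the expected number of bad vertices is at most $(2N/\eps)\exp(-\rho^3N/h)\le\rho h/40$.

Condition on the first round. If $y$ is not bad and $p,q\in V(G)$, then the expected number of centres $c$ with $\psi(c)\in N(p)\cap N(q)$ and $\psi(N_F(c))\subseteq N(y)$ is at least
\[\frac1N\sum_{u\in N(p)\cap N(q)}X_{yu}\ge\eps^3s.\]
By Lemma~\ref{lem:mcd} and a union bound, with probability at least $9/10$ there are at least $\eps^3s/2$ such centres for every such triple $y,p,q$.

Call a segment \emph{spoilt} if one of its vertices shares its image with another mapped vertex. At most $4s$ vertices are mapped, and any two of them collide with probability at most $1/(2\eps N)$. So the expected number of spoilt segments is at most $8s^2/(\eps N)\le\eps^3s/40$. We can therefore fix $\psi$ so that the conclusion of the last paragraph holds, at most $\rho h/4$ vertices are bad, and at most $\eps^3s/4$ segments are spoilt.

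Let $\varphi$ be the restriction of $\psi$ to the unspoilt segments, and let $C$ be the set of their centres. Let $Y$ be the set of bad vertices not yet used. Map the $|Y|$ lightest vertices of $B\setminus B_0$ onto $Y$, and add them to $B_0$ to form $B_1$. Their total weight is at most $|Y|\cdot4N/h\le\rho N$, which gives~\ref{B1}. The unembedded vertices of $B_1$ have no embedded neighbours, so we put them on arbitrary unused vertices. The other unembedded vertices of $F(B_1)$ have degree $2$, and they can be embedded greedily since $|F(B_1)|\le5\rho N<2\eps N$. All bad vertices are now used and $\eps^3s/4\ge\rho^3N$, so~\ref{B2} holds.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:almost}]
Delete the image of $\varphi$, which has at most $5\rho N$ vertices, and apply Lemma~\ref{lem:reg}. We obtain $V_0$, clusters $V_1,\ldots,V_k$ of a common size $n$, and a graph $R$ with $\delta(R)\ge(\alpha+\eps/2)k$. For $b\in B_1$, let $I(b)$ be the set of $i\in[k]$ such that $\varphi(b)$ has at least $dn$ neighbours in $V_i$. Counting the neighbours of $\varphi(b)$ gives $|I(b)|\ge(\alpha+\eps/2)k$.

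Let $B_2=B\setminus B_1$. Call a thread \emph{mixed} if it has exactly one end in $B_1$, and \emph{main} if both its ends are in $B_2$ and its size is in $J$. The other unembedded threads have total size at most $2K\eta N$, and we ignore them.

\medskip\noindent\emph{Step 1: assigning vertices to clusters.}
Given $\nu\in\mathcal P([k])$, give each $b\in B_2$ an independent label $\sigma(b)\sim\nu$. Label a mixed thread $bz_1\ldots z_jb'$, where $b\in B_1$, by choosing $\sigma(z_1),\ldots,\sigma(z_j)$ in turn. Each is chosen uniformly subject to those of the following constraints that concern it:
\[\sigma(z_1)\in I(b),\qquad\sigma(z_r)\in N_R(\sigma(z_{r-1}))\ \ (r\ge2),\qquad\sigma(z_j)\in N_R(\sigma(b')).\]
There are always at least $\eps k$ choices. Let $\lambda_i(\nu)$ be the expected number of interior vertices of mixed threads with label $i$. This is linear in $\nu$, and~\ref{B1} gives $\lambda_i(\nu)\le4\rho N/(\eps k)\le\sqrt\rho\,n$. Hence
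\[w_\nu(i)=\frac{n-\lambda_i(\nu)}{\sum_{i'}(n-\lambda_{i'}(\nu))}\ge\frac{1-\sqrt\rho}{k}\]
defines a distribution with $w_\nu(N_R(x))>\alpha$ for all $x$.

Let $m>0$ be the total size of the main threads, and let $m_j$ be the number of main threads of size $j$ divided by $m$. Fix $\nu$ as given by Lemma~\ref{lem:fixed}. Label each main thread of size $j$, with ends $b$ and $b'$, by an independent copy of $P_{\sigma(b)\sigma(b')j}$. Finally, discard each mixed or main thread independently with probability $3\gamma$.

Counting the unembedded vertices gives $m\le\sum_i(n-\lambda_i(\nu))+\xi N$, so $mw_\nu(i)\le(1+2\xi)(n-\lambda_i(\nu))$. By~\eqref{eq:load}, the expected number of interior vertices of retained threads with label $i$ is
\[(1-3\gamma)\big(\lambda_i(\nu)+mw_\nu(i)\big)\le(1-2\gamma)n.\]
The experiment is determined by one independent variable for each vertex of $B_2$ and one for each thread. By~\eqref{eq:weights}, Lemma~\ref{lem:mcd} applies to each of the following counts with $\sum c_i^2\le5K\eta N^2$. So we can fix an outcome in which
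\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} each label is given to at most $(1-\gamma)n$ interior vertices of retained threads,
\item\label{C2} each label is given to at most $2\sqrt\rho\,n$ interior vertices of mixed threads, and
\item\label{C3} the discarded threads have total size at most $4\gamma N$.
\end{enumerate}

\noindent\emph{Step 2: placing the branch vertices.}
For $b\in B_2$, choose $\varphi(b)\in V_{\sigma(b)}$ uniformly and independently. Let $z$ be an interior vertex of a retained thread, and let $a_z$ be the size of that thread. Put $S_z=V_{\sigma(z)}\cap N(\varphi(b))$ if $z$ has a neighbour $b\in B_1$, and $S_z=V_{\sigma(z)}$ otherwise. Let $T_z$ be the set of vertices in $S_z$ adjacent to $\varphi(b)$ for all $b\in N_F(z)\cap B_2$.

Call $z$ a \emph{terminal} if it has a neighbour in $B_2$. For a terminal $z$, let $p_z\ge d^2$ be the product of the densities of $(V_{\sigma(b)},V_{\sigma(z)})$ over its one or two neighbours $b\in B_2$. Define $f_z=\one_{T_z}-p_z\one_{S_z}$ on $V_{\sigma(z)}$, and put
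\[A_i=\sum_za_z,\qquad Q_i=\Big(\sum_{z,z'}a_za_{z'}\,|\langle f_z,f_{z'}\rangle|\Big)^{1/2},\]
where the sums run over the terminals with label $i$. Note that $\sum_iA_i\le2N$.

If $z$ and $z'$ have no common neighbour in $B_2$, then $\E|\langle f_z,f_{z'}\rangle|\le8\xi$. When $z$ has one neighbour in $B_2$, this follows from~\eqref{eq:disc} after conditioning on $f_{z'}$. When it has two, say $b$ and $b'$ with densities $p$ and $p'$, apply~\eqref{eq:disc} to both terms of
\[f_z=(\one_{N(\varphi(b))}-p)\one_{N(\varphi(b'))}+p(\one_{N(\varphi(b'))}-p').\]
For each $z$, the terminals $z'$ sharing a neighbour in $B_2$ with $z$ have $\sum a_{z'}\le4K\eta N$, by~\eqref{eq:weights}. Consequently $\E Q_i^2\le8\xi A_i^2+8K\eta N^2$, and so $\E\sum_iQ_i\le7\sqrt\xi N$.

The vertices of $B_2$ that share their image with another have expected total weight at most $2Nh/n\le\gamma N/10$. We can therefore fix an outcome in which this weight is at most $\gamma N$ and
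\begin{equation}\label{eq:Q}
\sum_iQ_i\le21\sqrt\xi N.
\end{equation}
Remove these colliding vertices from the embedding and discard their threads.

\medskip\noindent\emph{Step 3: embedding the threads.}
We embed retained threads disjointly, always putting $z$ in $T_z$. In the first stage we embed a maximal collection of mixed threads. In the second stage we add a maximal collection of main threads. We show that the threads left over in either stage have total size at most $\gamma N$.

Fix a stage, and let $U_i$ be the set of unused vertices of $V_i$ at its end. By~\ref{C1}, $|U_i|\ge\gamma n-h\ge\gamma n/2$. In the first stage,~\ref{C2} also gives $|V_i\setminus U_i|\le dn/2$. Hence $|S_z\cap U_{\sigma(z)}|\ge\gamma n/2$ for every interior vertex $z$ of a thread belonging to the stage. Call such a vertex \emph{poor} if $|T_z\cap U_{\sigma(z)}|<d^2\gamma n/4$. A poor vertex is a terminal with $\langle f_z,\one_{U_{\sigma(z)}}\rangle\le-d^2\gamma/4$. Summing over the poor vertices with label $i$ and using the Cauchy--Schwarz inequality, we get
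\[\frac{d^2\gamma}{4}\sum_za_z\le\Big|\Big\langle\sum_za_zf_z,\one_{U_i}\Big\rangle\Big|\le Q_i.\]
By~\eqref{eq:Q}, the threads containing a poor vertex have total size at most $\gamma N$.

Suppose that a leftover thread, with interior $z_1\ldots z_j$, has no poor vertex. Then each set $X_r=T_{z_r}\cap U_{\sigma(z_r)}$ has size at least $2\xi n$. Put $X'_j=X_j$, and for $r=j-1,\ldots,1$ let $X'_r$ be the set of vertices in $X_r$ with at least $d\xi n/2$ neighbours in $X'_{r+1}$. By regularity and induction, $|X'_r|\ge|X_r|-\xi n\ge\xi n$. As $d\xi n/2>2K$, we can greedily choose a path through $X'_1,\ldots,X'_j$. This embeds the thread, contradicting maximality.

Together with~\ref{C3}, this leaves at most $h+2K\eta N+4\gamma N+\gamma N+2\gamma N\le8\gamma N$ vertices unembedded. This proves the claim, and with it Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
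Let $t=2s$ and $1/s\ll c\ll1/q\ll1/\ell$, where $q$ is an integer. Split $V(K_t)$ into two halves. Form $F$ by giving length $2$ to the $s^2$ edges between the halves, and length $\ell$ to all other edges. Call these threads \emph{short} and \emph{long}. Then $N=|F|\le2\ell s^2$.

Partition a set of $N$ vertices into $Y,Z_1,\ldots,Z_q,X_1,\ldots,X_q$, where $|Y|=\lfloor(\frac12-c)N\rfloor$, each $Z_i$ has size $\lceil2cN\rceil+1$, and the sets $X_i$ are as equal as possible. Put $X=\bigcup X_i$ and $Z=\bigcup Z_i$. The graph $G$ has all edges between $Y$ and $X\cup Z$, all edges between $X_i$ and $Z_i$ for each $i$, and no others. Then $\delta(G)\ge(\frac12+c)N$ and $|Z|\le3qcN$. Suppose that $G$ contains a copy of $F$.

A long thread with both ends in $X$, or both ends in $Y$, has odd length and so has an interior vertex in $Z$. Any $u$ branch vertices span at least $u^2/4-u/2$ long threads. It follows that at most $5\sqrt{|Z|}$ branch vertices lie outside $Z$. Hence at most $5s\sqrt{|Z|}+|Z|\le s^2/8$ short threads have an end outside $Z$ or their middle vertex in $Z$.

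If a short thread has both ends in $Z$ and its middle vertex in $X_i$, then both ends lie in $Z_i$. Let $t_i$ be the number of branch vertices in $Z_i$. The number of such threads, over all $i$, is at most
\[\sum_i\min\{|X_i|,t_i^2\}\le\sum_it_i\sqrt{|X_i|}\le t\sqrt{N/q}\le s^2/8.\]
So at least $3s^2/4$ short threads have their middle vertex in $Y$, and at most $s^2/4$ have it in $X$.

All but at most $|Z|$ long threads have their interior in $X\cup Y$. Such an interior alternates between $X$ and $Y$ and has an even number of vertices, so it meets the two sets equally. Since the copy of $F$ is spanning,
\[|Y|-|X|\ge s^2/2-\ell|Z|-t>|Z|.\]
This contradicts $|Y|\le N/2\le|X|+|Z|$.\qed

\section{Concluding remarks}
Our results identify the sets of lengths for which the threshold is $\frac12$, but they do not determine the threshold for the remaining sets.

\begin{question}
What is the least $\alpha$ such that minimum degree $(\alpha+o(1))N$ forces every spanning proper subdivision with $o(N)$ branch vertices?
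\end{question}

Theorems~\ref{thm:main} and~\ref{thm:lower} give $\frac12<\alpha\le\frac23$.

Corollary~\ref{cor} reaches cliques of order $(\sqrt2-o(1))\sqrt N$, which is the limit for proper subdivisions. Larger cliques become possible if some edges are left unsubdivided. Bollob\'as and Catlin~\cite{BC} showed that, with high probability, the largest clique with a subdivision in $G(N,\frac12)$ has order $(2+o(1))\sqrt N$. We expect that no Dirac graph does worse, but we have not proved this.

\begin{conjecture}
For every $\eps>0$ and large $N$, every $N$-vertex graph with minimum degree at least $(\frac12+\eps)N$ contains a spanning subdivision of $K_t$ for all $2\le t\le(2-\eps)\sqrt N$.
\end{conjecture}

The missing step is to choose branch vertices that span many edges while keeping the routing property of Lemma~\ref{lem:fixed}. The same difficulty arises in finding the sharp constant in the theorem of~\cite{BT,KS} (see~\cite{Mont}), on which we make no progress here.

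\end{document}
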